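\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}[1]{\mathbf{m}_{#1}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\oo}{\mathbf{o}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\bt}{\boldsymbol{\tau}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\Real}{\operatorname{Re}}

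\title{The image and the ambiguity regions of TDOA maps\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The TDOA map sends the position of a source to its range differences with respect to an array of receivers. For three receivers in the plane, its image is known to consist of an elliptic disc and of three attached regions over which the map is $2$--to--$1$. We describe the image and the fibers for every non-collinear array in every dimension, and we determine the global structure of the map for $d+1$ receivers spanning $\RR^d$. The closure of the image is a topological ball, and the set of ambiguous measurements is the product of a line with the complement of an explicit real cubic hypersurface. In $\RR^3$ this set has one of exactly five topological types, with up to four components, and the type is read off the face areas of the tetrahedron of the receivers. For $d\ge4$ there are at most two components. Finally, a generic array of $2d+1$ receivers, $d\ge3$, has at most $2^{d-1}$ ambiguous measurements, and this bound is sharp.
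\end{abstract}

\section{Introduction}

A source that emits at an unknown time can be located from the Time Differences Of Arrival (TDOAs) of its signal at synchronized receivers. The same equations govern satellite positioning, with emitters and receivers exchanged. Two questions come before any treatment of noise: which measurements can occur, and which of them fail to identify the source.

For a single given measurement the answer has long been available. With the minimum number of receivers the problem reduces to a quadratic equation, and both roots may be admissible \cite{Schmidt,Bancroft,AbelChaffee}. It is harder to understand how the ambiguous measurements are arranged, and how the arrangement depends on the array.

Compagnoni, Notari, Antonacci and Sarti \cite{CNAS} solved this global problem for three receivers in the plane. Their main theorem states that, for non-collinear receivers, the image of the TDOA map is formed by the interior of an ellipse, where the source is unique, and by three regions $U_0,U_1,U_2$ where there are two sources, together with part of the boundaries. Each $U_i$ is a curvilinear triangle with a vertex at the image of a receiver. The curve bounding the ambiguous sources is studied in \cite{CN}. The extension to larger arrays and to three-dimensional space is proposed in \cite{CNAS} and again in \cite{Denoising}.

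Several parts of this extension are known. For four emitters in space, Coll, Ferrando and Morales-Lladosa \cite{Coll10,Coll12} gave the inversion formula and showed that the two solutions lie on opposite sides of the zero set of the Jacobian. They also report that, for a regular tetrahedron, one of these sides has four components. Numerical pictures of the regions appear in \cite{Puchades}. Boutin and Kemper \cite{BK24} proved, in any dimension $d$ and for arrays not contained in a hyperplane, that ambiguity occurs exactly when the receivers lie on one sheet of a hyperboloid of revolution with a focus at the source. They also showed that almost all arrays of at least $2d+2$ receivers have no ambiguity. More recently they described the fibers for degenerate arrays \cite{BK26}, and Eppstein \cite{Eppstein} derived the bound of two solutions from the geometry of tangent spheres. To our knowledge, the number and the shape of the ambiguity regions of a general array have not been determined in any dimension $d\geq3$.

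In this manuscript we prove the following results.
\begin{enumerate}
\item For $d+1$ receivers spanning $\RR^d$, the closure of the image is a topological ball, and the set of ambiguous measurements is homeomorphic to $(\PP^{d-1}_\RR\setminus C)\times\RR$, where $C$ is an explicit cubic (Theorem~\ref{th:main}).
\item In $\RR^3$ there are exactly five possibilities for this set: one, two, three or four open balls, or a ball and a solid torus. Linear comparisons among the four face areas decide which one occurs.
\item For $d\ge4$ there are one or two regions, and there are two exactly when the cubic is hyperbolic. In contrast with the dimensions $2$ and $3$, a region need not touch the image of any receiver (Example~\ref{ex:four}).
\item For an arbitrary non-collinear array we give the image and the fibers (Theorem~\ref{th:all}). For $2d+1$ generic receivers, $d\ge3$, the largest number of ambiguous measurements is exactly $2^{d-1}$. The threshold $2d+2$ of \cite{BK24} is optimal in every dimension (Theorem~\ref{th:generic}).
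\end{enumerate}

The algebraic part of our analysis, namely Proposition~\ref{pr:image} and Theorem~\ref{th:all}, follows the elimination used in \cite{Bancroft,Coll10,CNAS,BK24,BK26}. The main new tool is to regard the TDOA map, in suitable coordinates, as a vector field on the space of sources. Its flow carries the degeneracy locus to infinity, where the problem becomes one about a cubic form. This cubic is known in computational geometry, where it describes the axes of the cylinders circumscribed to a simplex \cite{MPT,DMPT,BT}. For tetrahedra, its expression through the face areas and the cases in which it is reducible go back to Macdonald, Pach and Theobald \cite{MPT}.

The manuscript has the following structure. Section~\ref{sec:model} puts the TDOA map in a normal form, and Section~\ref{sec:local} contains its local analysis. Section~\ref{sec:minimal} treats arrays of $d+1$ receivers, with the longer proofs gathered in Subsection~\ref{sub:proofs}. Section~\ref{sec:general} deals with arbitrary arrays. Section~\ref{sec:impact} applies the results to some common tetrahedral arrays, and Section~\ref{sec:end} lists what remains open.

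\section{From the physical model to a normal form}\label{sec:model}

Let $\m0,\dots,\m n$ be distinct receivers in $\RR^d$, $d\ge2$, and take the propagation speed equal to $1$. We write $r_i(\x)=\|\x-\m i\|$ and $d_{ij}=\|\m i-\m j\|$.

\begin{definition}
The TDOA map is $\bt_n=(r_1-r_0,\dots,r_n-r_0):\RR^d\to\RR^n$. The \emph{ambiguity set} $\mathcal U_n$ is the set of points of $\RR^n$ with more than one preimage. Its connected components are the \emph{ambiguity regions}.
\end{definition}

With the convention $\tau_0=0$, the triangle inequalities confine the image to the polytope
\[
P_n=\{\bt\in\RR^n:\ |\tau_i-\tau_j|\le d_{ij}\ \text{ for all } i,j\}.
\]

We assume that $\m0,\dots,\m d$ are affinely independent, and we place the origin at their centroid. Until Section~\ref{sec:general} the array is \emph{minimal}, that is $n=d$, and we write $U=\mathcal U_d$. Let $\beta_0,\dots,\beta_d$ be the barycentric coordinates and $\g_i=\nabla\beta_i$. The affine function that takes the value $t_i$ at $\m i$ has gradient $\sum t_i\g_i$, and its value at the origin is the mean of the $t_i$. Applying this to the ranges, we set
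\[
s(\x)=\frac1{d+1}\sum_{i=0}^d r_i(\x),\qquad \w(\x)=\sum_{i=0}^d r_i(\x)\,\g_i,
\qquad\text{so that}\qquad r_i=s+\ip{\w}{\m i}.
\]
The formulas $\tau_i=\ip{\w}{\m i-\m0}$ define a linear isomorphism between the vectors $\w$ and the vectors $\bt$. We use it to identify $\bt_d$ with the map $\w:\RR^d\to\RR^d$, which is bounded and Lipschitz.

Finally, we evaluate the interpolating function at the source itself:
\[
f(\x)=s(\x)+\ip{\w(\x)}{\x}=\sum_{i=0}^d\beta_i(\x)\,r_i(\x).
\]
Then
\begin{equation}\label{eq:basic}
r_i=f+\ip{\w}{\m i-\x},\qquad i=0,\dots,d.
\end{equation}

\section{Local analysis of $\bt_d$}\label{sec:local}

\begin{proposition}\label{pr:local}
At every point $\x$ other than a receiver,
\begin{equation}\label{eq:local}
\det D\w=\frac{(-1)^d f}{r_0\cdots r_d},\qquad
\ip{\w}{\nabla f}=\|\w\|^2-1+f\sigma,\qquad\text{where }\ \sigma=\sum_{i=0}^d\frac{\beta_i}{r_i}.
\end{equation}
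\end{proposition}

\begin{proof}
Let $\uu_i=(\x-\m i)/r_i$, so that $D\w=\sum\g_i\uu_i^T$. Its transpose is the linear part of the affine map sending each $\m i$ to $\uu_i$. Writing a matrix through its $i$-th row, we get $\det(1,\uu_i)=\det D\w\cdot\det(1,\m i)$. By \eqref{eq:basic} and column operations,
\[
r_0\cdots r_d\,\det(1,\uu_i)=\det(r_i,\x-\m i)=\det(f,\x-\m i)=(-1)^df\det(1,\m i).
\]
This is the first formula. The second follows from $\nabla f=\w+\sum\beta_i\uu_i$, because \eqref{eq:basic} gives $\ip{\w}{\uu_i}=f/r_i-1$.
\end{proof}

Accordingly, we call $D=\{f=0\}$ the \emph{degeneracy locus}, and we put $X^\pm=\{\pm f>0\}$. The receivers belong to $D$.

\section{The localization problem for minimal arrays}\label{sec:minimal}

\subsection{The quadratic equation}

For $\w\in\RR^d$ let $h_i=\|\m i\|^2-\ip{\w}{\m i}^2$, let $\bar h$ be the mean of $h_0,\dots,h_d$, and let $\q=\frac12\sum h_i\g_i$. We define the polynomials
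\[
a(\w)=\|\w\|^2-1,\qquad b(\w)=\ip{\w}{\q},\qquad c(\w)=\|\q\|^2+\bar h,\qquad \Delta=b^2-ac,
\]
and the sets
\[
E=\{a=0\},\qquad E^-=\{a<0\},\qquad \Omega=\{\w\in E:\ b(\w)>0\}.
\]
Thus the ellipse of \cite{CNAS} becomes the unit sphere $E$. Note that $E\cup E^-\subset P_d$. Moreover $c>0$ on $P_d$, since
\[
(d+1)^2\,\bar h=\sum_{i<j}\bigl(d_{ij}^2-(\tau_i-\tau_j)^2\bigr)
\]
and the terms can all vanish only for collinear receivers.

\begin{lemma}\label{lm:sign}
Consider any non-collinear receivers and $\bt\in P_n$. Suppose that $\|\x-\m i\|=|\rho_i|$ and $\rho_i-\rho_0=\tau_i$ for all $i$. Then the numbers $\rho_i$ are all non-negative or all non-positive.
\end{lemma}

\begin{proof}
If $\rho_i>0>\rho_j$, then $d_{ij}\ge\rho_i-\rho_j=r_i(\x)+r_j(\x)$, so $\x$ lies strictly between $\m i$ and $\m j$. Any other $\rho_k$ is zero, or has sign opposite to that of $\rho_i$ or $\rho_j$. In each case $\m k$ is on the line through $\m i$ and $\m j$, a contradiction.
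\end{proof}

\begin{proposition}\label{pr:image}
We have
\[
\Img(\bt_d)=E^-\cup\{\w\in P_d:\ b>0,\ \Delta\ge0\},\qquad
U=\{\w\in P_d:\ a>0,\ b>0,\ \Delta>0\}.
\]
Put $\x_\pm(\w)=\q-s_\pm\w$ with $s_\pm=c/(b\pm\sqrt\Delta)$. The fiber of $\w$ is $\{\x_+,\x_-\}$ if $\w\in U$, and it is $\{\x_+\}$ at the other points of the image. The map $\bt_d$ restricts to a homeomorphism $X^+\cup D\to\Img(\bt_d)$ and to a diffeomorphism from $X^-$ onto the open set $U$. Finally, $\|\w(\x)\|>1$ on $D\cup X^-$.
\end{proposition}

\begin{proof}
Fix $\w\in P_d$. We look for $\x$ and $s$ with $\|\x-\m i\|=s+\ip{\w}{\m i}$ for all $i$. The squared equations read $\|\x\|^2-s^2+h_i=2\ip{\x+s\w}{\m i}$. Comparing the affine interpolants of the two sides, we see that they are equivalent to
\begin{equation}\label{eq:quad}
\x=\q-s\w,\qquad as^2-2bs+c=0.
\end{equation}
Since $s$ is the mean of the numbers $s+\ip{\w}{\m i}$, Lemma~\ref{lm:sign} shows that the sources correspond to the positive roots $s$. Recall that $c>0$. If $a<0$ there is one positive root. If $a=0$ there is one when $b>0$, and none otherwise. If $a>0$ there are positive roots exactly when $b>0$ and $\Delta\ge0$, and there are two when $\Delta>0$. This gives the image and $U$.

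At a source, \eqref{eq:quad} yields $f=b-as$, and therefore
\[
f^2=\Delta,\qquad s(b+f)=c,\qquad 2sf=c-as^2.
\]
Hence $f>0$ whenever $a\le0$, while the two sources over a point of $U$ have $f=\pm\sqrt\Delta$. The remaining claims follow from the continuity of $\x_+$ and from Proposition~\ref{pr:local}.
\end{proof}

\subsection{The study of the cubic coefficient}

In the plane, $\Delta$ vanishes only on the lines supporting the sides of the hexagon $P_2$, and the shape of $U$ can be seen directly. For $d\ge3$ this is no longer so, and we will recover $U$ from $\Omega$. We therefore study the sign of $b$ on $E$.

Let $\Lambda=\{\lambda\in\RR^{d+1}:\sum\lambda_i=0\}$. The formula $-\w=\sum\lambda_i\m i$, that is $\lambda_i=-\ip{\g_i}{\w}$, identifies $E$ with the sphere of the rays of $\Lambda$.

\begin{definition}
Let $T_{ijk}$ be four times the squared area of the triangle $\m i\m j\m k$. We define on $\Lambda$ the cubic form
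\[
F(\lambda)=\sum_{i<j<k}T_{ijk}\,\lambda_i\lambda_j\lambda_k,
\]
and we denote by $C$ its zero set in $\PP(\Lambda)\cong\PP^{d-1}_\RR$. We call $V_i$ the convex set of the rays for which $\lambda_i$ is the only positive entry and at least two entries are negative.
\end{definition}

\begin{lemma}\label{lm:cubic}
On $E$ we have $2b=F$. Hence $\Omega$ is the set of the rays where $F>0$, and it is homeomorphic to $\PP(\Lambda)\setminus C$. It contains every $V_i$, and each of its points has at least two negative entries.
\end{lemma}

\begin{proof}
Put $\uu=\sum\lambda_i\m i$, and expand $T_{ijk}=\|\m i\wedge\m j+\m j\wedge\m k+\m k\wedge\m i\|^2$ in the sum over all triples $6F=\sum T_{ijk}\lambda_i\lambda_j\lambda_k$. The squares contribute nothing, because each of them misses an index. Each of the six mixed products contributes $-\sum_j\lambda_j\|\uu\wedge\m j\|^2$. Since $F$ is invariant under translations of the array,
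\begin{equation}\label{eq:F}
F(\lambda)=-\sum_j\lambda_j\,\|\uu\wedge(\m j-\y)\|^2\qquad\text{for every }\y\in\RR^d.
\end{equation}
On $E$ we have $h_j=\|\uu\wedge\m j\|^2$ and $2b=-\sum\lambda_jh_j$, so $2b=F$. As $F$ is odd, $\Omega$ projects homeomorphically onto $\PP(\Lambda)\setminus C$. The choice $\y=\m i$ in \eqref{eq:F} shows that $F\le0$ if $\lambda_i$ is the only negative entry. It also shows that $F>0$ on $V_i$, because $\uu$ cannot be parallel to two edges through $\m i$.
\end{proof}

For $d=2$ we have $F=T_{012}\lambda_0\lambda_1\lambda_2$, and $\Omega$ is the union of the three open arcs $V_0,V_1,V_2$. The next three propositions, proved in Subsection~\ref{sub:proofs}, concern higher dimensions.

\begin{proposition}\label{pr:three}
Let $d=3$, and let $S_i$ be the area of the face opposite to $\m i$. Let $\Gamma$ be the graph on $\{0,1,2,3\}$ in which $ij$ is an edge when $S_i+S_j>S_k+S_l$, where $\{i,j,k,l\}=\{0,1,2,3\}$. Then $\Omega$ is homotopy equivalent to $\Gamma$, and every component of $\Omega$ contains some $V_i$.
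\end{proposition}

\begin{proposition}\label{pr:regular}
For the regular simplex in $\RR^d$, $\Omega$ is homotopy equivalent to the $(p-1)$--skeleton of the simplex, where $p=\lfloor d/2\rfloor$. This is a wedge of $\binom dp$ spheres of dimension $p-1$.
\end{proposition}

The form $F$ is called \emph{hyperbolic} if there is $\mu\in\Lambda$ with $F(\mu)\ne0$ such that $t\mapsto F(\lambda+t\mu)$ has only real zeros for every $\lambda\in\Lambda$.

\begin{proposition}\label{pr:high}
If $d\ge4$, then $\Omega$ has one or two components. It has two if, and only if, $F$ is hyperbolic, and then one of them is an open ball. Both cases occur for every $d\ge4$.
\end{proposition}

\subsection{The image of $\bt_d$}

We compactify the space of sources to a closed ball $\bar X=\RR^d\sqcup E$, where the ideal point $\vv\in E$ is the limit of $-\vv/z$ for $z\to0^+$. The next proposition is the key step. It says that, in suitable polar coordinates, the degeneracy locus is a graph over $\Omega$.

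\begin{proposition}\label{pr:polar}
The map $\w$ extends continuously to $\bar X$ as the identity on $E$. There exist
\begin{itemize}
\item a homeomorphism $\x\mapsto\varrho(\x)\theta(\x)$ from $\bar X$ to the closed unit ball, with $\varrho\in[0,1]$ and $\theta\in E$, which is the identity on $E$, and
\item a continuous function $\gamma:E\to(0,1]$ with $\{\gamma<1\}=\Omega$,
\end{itemize}
such that a finite point lies in $X^+$, in $D$ or in $X^-$ according to whether $\varrho$ is smaller than, equal to or larger than $\gamma(\theta)$.
\end{proposition}

\noindent\emph{Proof.} See Subsection~\ref{sub:proofs}.\hfill$\square$\medskip

We can now prove our main result.

\begin{theorem}\label{th:main}
Let $\m0,\dots,\m d$ be affinely independent points of $\RR^d$, $d\ge2$.
\begin{enumerate}
\item The closure of $\Img(\bt_d)$ is $\Img(\bt_d)\cup E$. It admits a homeomorphism onto the closed unit ball that sends $\Img(\bt_d)$ to the union of the open ball and $\Omega$.
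\item There is a homeomorphism $\Img(\bt_d)\setminus E^-\to\Omega\times[0,1]$ that sends $\w(D)$, $U$ and $\Omega$ to $\Omega\times\{0\}$, $\Omega\times(0,1)$ and $\Omega\times\{1\}$, respectively. In particular
\[
U\cong(\PP^{d-1}_\RR\setminus C)\times\RR .
\]
\item If $d=2$, then $U$ consists of three open discs.
\item If $d=3$, label the receivers so that the face areas satisfy $S_0\le S_1\le S_2\le S_3$. The ambiguity regions are as follows, and all five cases occur.
\begin{center}
\begin{tabular}{l|l}
face areas & regions, up to homeomorphism\\ \hline
$S_0+S_3>S_1+S_2$ & one open ball\\
$S_0+S_3<S_1+S_2$ & one open ball and one open solid torus\\
$S_0+S_3=S_1+S_2$ and $S_0<S_1$ & two open balls\\
$S_0=S_1<S_2=S_3$ & three open balls\\
$S_0=S_1=S_2=S_3$ & four open balls
\end{tabular}
\end{center}
\item If $d\ge4$, there are one or two regions, and both cases occur for every $d$. There are two if, and only if, $F$ is hyperbolic, and then one of them is an open ball.
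\end{enumerate}
\end{theorem}

\begin{proof}
The compact set $K=\{\varrho\le\gamma(\theta)\}\subset\bar X$ equals $X^+\cup D\cup(E\setminus\Omega)$. Dividing $\varrho$ by $\gamma(\theta)$ maps $K$ homeomorphically onto the closed unit ball, with $X^+$ going to the open ball and $D$ to $\Omega$. By Proposition~\ref{pr:image}, $\w$ maps $X^+\cup D$ bijectively onto $\Img(\bt_d)$, and this set meets $E$ exactly in $\Omega$. So $\w$ is injective on $K$, and it is a homeomorphism from $K$ onto $\Img(\bt_d)\cup E$. Since $X^+$ is dense in $K$, claim 1 follows.

The set $K'=\{\theta\in\Omega,\ \varrho\ge\gamma(\theta)\}\subset\bar X$ equals $D\cup X^-\cup\Omega$, and rescaling $\varrho$ identifies it with $\Omega\times[0,1]$. By Proposition~\ref{pr:image}, $\w$ maps $K'$ bijectively onto $\w(D)\cup U\cup\Omega=\Img(\bt_d)\setminus E^-$. The inverse is $\x_-$ on $\w(D)\cup U$ and the identity on $\Omega$. It is continuous, because $s_-\to+\infty$ when $\w$ tends to a point of $\Omega$ from $\w(D)\cup U$. This proves claim 2, and claim 3 follows.

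In the five rows of the table, the edges of $\Gamma$ are respectively
\[
\{03,13,23\},\qquad\{12,13,23\},\qquad\{13,23\},\qquad\{23\},\qquad\emptyset .
\]
By Proposition~\ref{pr:three}, each component of $\Omega$ is a domain of the $2$--sphere with the homotopy type of a point or of a circle. It is therefore a disc or an annulus, and claim 2 gives the table. By Minkowski's existence theorem for polytopes, any four positive numbers with $S_3<S_0+S_1+S_2$ are the face areas of a tetrahedron, so every row occurs. Claim 5 follows from claim 2 and Proposition~\ref{pr:high}.
\end{proof}

The bound on the number of regions does not bound their complexity. By Proposition~\ref{pr:regular}, for the regular simplex $U$ is connected when $d\ge4$, but one of its Betti numbers is $\binom{d}{\lfloor d/2\rfloor}$.

\subsection{The inverse image}

\begin{corollary}\label{co:inverse}
The set $\bt_d^{-1}(E^-)$ is an open topological ball, and the bifurcation locus $\bt_d^{-1}(E)$ is homeomorphic to $\PP^{d-1}_\RR\setminus C$. The preimage of each ambiguity region has two components, each mapped homeomorphically onto it. The point $\bt_d(\m i)$ lies in the closure of exactly one region, the one corresponding to the component of $\Omega$ that contains $V_i$.
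\end{corollary}

\begin{proof}
The first two sets are $\x_+(E^-)$ and $\x_+(\Omega)$. The preimage of a region $U'$ is the union of $\x_+(U')\subset X^+$ and $\x_-(U')\subset X^-$.

On the open cone where $\beta_j<0$ for all $j\neq i$, the relation $\sum\beta_j(\x-\m j)=\mathbf 0$ and the strict triangle inequality give $\beta_ir_i<\sum_{j\ne i}|\beta_j|r_j$. So this cone is contained in $X^-$. Its closure in $\bar X$ contains $\m i$ and $V_i$, which therefore lie in the same component of $K'\cong\Omega\times[0,1]$. The last claim follows from Theorem~\ref{th:main}.
\end{proof}

For $d=2,3$, every region therefore has the image of some receiver in its closure. This property fails for $d=4$.

\begin{example}\label{ex:four}
For a small $\varepsilon>0$, take, up to a translation,
\[
\m0,\m1=(\pm\tfrac{\sqrt5}2,0,1,0),\qquad \m2,\m3=(0,\pm1,0,0),\qquad \m4=(0,0,-3,\varepsilon).
\]
On the rays with $\lambda_2+\lambda_3<0$ we normalize $\lambda_2+\lambda_3=-1$ and put $\lambda_4=t$. Then $\lambda_0+\lambda_1=1-t$ and $\uu=(u_1,u_2,1-4t,\varepsilon t)$, where $u_1,u_2,t$ are affine coordinates. Formula \eqref{eq:F} gives
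\[
F=F_0(t)-\bigl((16+\varepsilon^2)t-2\bigr)u_1^2-\bigl(\tfrac94(1-t)+(9+\varepsilon^2)t\bigr)u_2^2,
\]
with
\[
F_0(t)=\tfrac14(5t-1)\bigl((1-4t)^2+\varepsilon^2t^2\bigr)-\varepsilon^2t(1-t).
\]
For $\frac15\le t\le\frac14$ the coefficients of $u_1^2$ and $u_2^2$ are negative. The polynomial $F_0$ is negative at both endpoints, and it is positive at $t=\frac29$ if $\varepsilon$ is small. So $\Omega$ has a component contained in the slab $\frac15<t<\frac14$. There $\lambda_4>0$ and $\lambda_0+\lambda_1>0$, hence this component meets no $V_i$. The closure of the corresponding region contains none of the points $\bt_4(\m i)$.
\end{example}

\subsection{Proofs of the results}\label{sub:proofs}

\begin{proof}[Proof of Proposition~\ref{pr:polar}]
We use the flow of the differential equation $\dot\x=-\w(\x)$. It is defined for all times and it is continuous, since $\w$ is bounded and Lipschitz. Its only fixed point is the circumcenter $\oo$ of the simplex, where $f>0$.

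\medskip\noindent\emph{Step 1: the radial coordinate.}
By \eqref{eq:basic}, $\frac{d}{dt}r_i^2=2(r_i-f)$. The function $L=\sum_{i<j}(r_i^2-r_j^2)^2$ is a positive definite quadratic form in $\x-\oo$, and
\[
\dot L=4\sum_{i<j}(r_i+r_j)(r_i-r_j)^2>0\qquad\text{for }\x\ne\oo.
\]
Since $\dot L$ has a positive minimum on each compact shell between two level sets, $L$ increases from $0$ to $\infty$ along every non-constant orbit. We set $\varrho=L/(1+L)$, and $\varrho=1$ on $E$.

\medskip\noindent\emph{Step 2: the angular coordinate.}
Write $\x=-\vv/z$ with $\vv\in E$ and $z>0$. Then
\[
r_i=\frac{\|\vv+z\m i\|}z=\frac1z+\ip{\vv}{\m i}+\frac z2\,h_i(\vv)+O(z^2),
\]
and $r_i-1/z$ is analytic in $(\vv,z)$ near $z=0$. Using $\sum\m i=\mathbf 0$ we obtain, uniformly in $\vv$,
\begin{equation}\label{eq:infinity}
\w=\vv+z\,\q(\vv)+O(z^2),\qquad s=\frac1z+O(z),\qquad f=-b(\vv)+O(z).
\end{equation}
In particular $\w$ extends to $\bar X$ as claimed. In these coordinates the flow is
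\[
\dot z=-z^2\ip{\vv}{\w},\qquad \dot\vv=z\bigl(\w-\ip{\vv}{\w}\vv\bigr).
\]
By \eqref{eq:infinity}, $\ip{\vv}{\w}=1+O(z)$ and $\w-\ip{\vv}{\w}\vv=O(z)$. Therefore $d\vv/dz$ is analytic up to and including $z=0$. It follows that each non-constant orbit converges to an ideal point $\theta\in E$, and that each ideal point is the end of exactly one orbit. Moreover $\theta$, extended by the identity on $E$, is continuous on $\bar X\setminus\{\oo\}$. Thus $\x\mapsto\varrho\theta$ is a continuous bijection from the compact space $\bar X$ to the closed unit ball, hence a homeomorphism.

\medskip\noindent\emph{Step 3: an orbit crosses $D$ at most once.}
Away from the receivers, \eqref{eq:local} reads
\begin{equation}\label{eq:fdot}
\dot f=-a(\w)-f\sigma .
\end{equation}
On $D$ we have $a>0$ by Proposition~\ref{pr:image}, so $\dot f<0$. Near a receiver $\m k$, with $\w_k=\w(\m k)$,
\[
f(\x)=\|\x-\m k\|+\ip{\w_k}{\x-\m k}+O(\|\x-\m k\|^2).
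\]
Along the orbit that passes through $\m k$ at time $0$ this equals $|t|\,\|\w_k\|-t\,\|\w_k\|^2+o(t)$, and $\|\w_k\|>1$. So at each of its zeros along an orbit, $f$ passes strictly from positive to negative values. Consequently there is at most one zero.

\medskip\noindent\emph{Step 4: an orbit crosses $D$ if, and only if, $\theta\in\Omega$.}
Along an orbit, $f$ is initially positive and tends to $-b(\theta)$, by \eqref{eq:infinity}. So the orbit crosses $D$ if $\theta\in\Omega$. Conversely, an orbit that crosses $D$ stays in $X^-$ afterwards, and we must show that $f$ does not tend to $0$.

On $X^-$, identity \eqref{eq:basic} gives $(\|\w\|-1)\,r_0\ge|f|$, hence $a\ge2|f|/r_0$. We also have $1/r_i=z-z^2\ip{\vv}{\m i}+O(z^3)$ and $\beta_i=O(1/z)$. Since $\sum\beta_i=1$ and $\sum\beta_i\m i=-\vv/z$, we get $\sigma=2z+O(z^2)$. By \eqref{eq:fdot}, for small $z$ and some constant $M$,
\[
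\frac{d}{dt}\log|f|=\frac a{|f|}-\sigma\ \ge\ \frac2{r_0}-\sigma\ \ge\ -Mz^2 .
\]
The right-hand side is integrable in time, because $\dot z=-z^2(1+O(z))$. So $|f|$ stays bounded away from zero, and $b(\theta)>0$.

\medskip\noindent\emph{Step 5: the function $\gamma$.}
For $\theta\in\Omega$ let $\gamma(\theta)$ be the value of $\varrho$ at the crossing, and put $\gamma=1$ outside $\Omega$. The signs of $f$ are then as stated. For $0<\varrho_0<1$, the sets $\{\gamma>\varrho_0\}$ and $\{\gamma<\varrho_0\}$ are given by the conditions $f>0$ and $f<0$ on the sphere $\varrho=\varrho_0$. They are open, so $\gamma$ is continuous.
\end{proof}

In the next two proofs we use the nerve theorem in the following form. If a locally closed semialgebraic set is covered by finitely many relatively closed semialgebraic subsets, all of whose non-empty intersections are contractible, then it is homotopy equivalent to the nerve of the cover. This is \cite[Theorem 10.6]{Bjorner}, applied to a triangulation compatible with the cover \cite{Loj}.

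\begin{proof}[Proof of Proposition~\ref{pr:three}]
We represent rays by points whose positive entries have sum $1$. By Lemma~\ref{lm:cubic}, a point of $\Omega$ lies in some $V_i$ or has two positive and two negative entries. In the second case write $(\lambda_i,\lambda_j,\lambda_k,\lambda_l)=(\alpha,1-\alpha,-\alpha',\alpha'-1)$. Since $F=4\lambda_0\lambda_1\lambda_2\lambda_3\sum_{\nu} S_\nu^2/\lambda_\nu$, the condition $F>0$ becomes
\[
\varphi_{ij}(\alpha)>\varphi_{kl}(\alpha'),\qquad\text{where}\quad
\varphi_{ij}(\alpha)=\frac{S_i^2}{\alpha}+\frac{S_j^2}{1-\alpha}.
\]
The function $\varphi_{ij}$ is strictly convex on $(0,1)$. Its minimum $(S_i+S_j)^2$ is attained where $\lambda_i/S_i=\lambda_j/S_j$.

Let $\Omega_i$ be the closed subset of $\Omega$ where $\lambda_i/S_i$ is the largest of the four ratios. At a point of $\Omega_i$ with a second positive entry $\lambda_j$, the value $\alpha=\lambda_i$ is at or beyond the minimum point of $\varphi_{ij}$. Increasing $\alpha$ thus keeps the point in $\Omega_i$. With $\ee_j$ the standard basis and $\lambda_j^+=\max(\lambda_j,0)$, the homotopy
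\[
\lambda\mapsto\lambda+t\sum_{j\ne i}\lambda_j^+(\ee_i-\ee_j),\qquad0\le t\le1,
\]
retracts $\Omega_i$ onto the convex set $V_i$. So $\Omega_i$ is contractible.

The intersection $\Omega_i\cap\Omega_j$ is parametrized by $\{\alpha':\varphi_{kl}(\alpha')<(S_i+S_j)^2\}$. This is an interval if $S_i+S_j>S_k+S_l$, and it is empty otherwise. Triple intersections are empty, since they would require three positive entries. Hence the nerve of the cover is $\Gamma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:regular}]
All the $T_{ijk}$ are equal, so on $\Lambda$ the form $F$ is a positive multiple of $\sum\lambda_i^3$. Cover $\Omega$ by the sets $\Omega_i=\{\lambda_i=\max_j\lambda_j\}$, and let $\Omega_I=\bigcap_{i\in I}\Omega_i$, with $1\le|I|=k\le d$. The intersection of all $d+1$ sets is empty.

On $\Omega_I$ we decrease the positive entries outside $I$ linearly to zero, and we share the amount removed equally among the entries in $I$. As the latter are the largest ones, $\sum\lambda_i^3$ does not decrease. So $\Omega_I$ retracts by deformation onto the set of its points with $\lambda_i=1$ for $i\in I$ and $\lambda_j\le0$ for $j\notin I$.

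On the simplex defined by these conditions, $\sum\lambda_i^3$ is concave and symmetric. The subset where it is positive is therefore convex, and it is non-empty exactly when the value $k-k^3/(d+1-k)^2$ at the center is positive. This means $k\le\lfloor d/2\rfloor$, and the nerve theorem concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:high}]
\emph{The cubic is irreducible.} Suppose that a non-zero real linear form $\sum c_i\lambda_i$ on $\Lambda$ divides $F$. On the plane of the vectors supported on $\{i,j,k\}$ we have $F=T_{ijk}\lambda_i\lambda_j\lambda_k$. There the linear form is a non-zero multiple of one coordinate, so exactly two of $c_i,c_j,c_k$ are equal. Thus the $c_i$ take at most two values, each at most twice, and $d+1\le4$. For $d\ge4$ the form $F$ is then irreducible over $\RR$. It is also irreducible over $\CC$, since a reducible real cubic form has a real linear factor.

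\medskip\noindent\emph{There are at most two components.} By Bertini's theorem \cite{Harris}, a general plane section of $C$ is an irreducible cubic curve. A real irreducible plane cubic is projectively equivalent to a curve $y^2=p(x)$ with $\deg p=3$ (see \cite{Bix}). From this normal form, its complement in $\PP^2_\RR$ has at most two components. If it has two, one of them is the interior of an oval or of a nodal loop. That component is convex, and every line meeting it cuts the cubic only in real points. If $\PP(\Lambda)\setminus C$ had three components, we could choose a point in each so that the three points span a general plane. This is a contradiction.

\medskip\noindent\emph{The criterion.} Suppose that there are two components $G_1,G_2$, and choose general points $\mu_i\in G_i$. The line $l$ through them meets $C$ on both arcs between $\mu_1$ and $\mu_2$. So it meets $C$ in three distinct real points, and $l\setminus C$ has a third arc besides those of $\mu_1$ and $\mu_2$. Say that this arc lies in $G_2$. In a general plane through $l$, the complement of the cubic has two components, containing $\mu_1$ and $\mu_2$ respectively. The second one meets $l$ in two arcs, so the convex one is the first. Hence a general line through $\mu_1$ cuts $C$ only in real points. By continuity so does every line through $\mu_1$, and $F$ is hyperbolic.

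Conversely, let $F$ be hyperbolic with respect to $\mu$. By G{\aa}rding's theorem \cite{Garding}, the component of $\{F\ne0\}\subset\Lambda$ containing $\mu$ is a convex cone. It gives a component of $\PP(\Lambda)\setminus C$ which is an open ball. A general line through $\mu$ is cut by $C$ into three arcs, and only one of them lies in this component. So there is a second component.

\medskip\noindent\emph{Both cases occur.} For the regular simplex $\Omega$ is connected, by Proposition~\ref{pr:regular}. For the other case, fix $\m1,\dots,\m d$ in a hyperplane $\Pi$, with circumcenter $\oo'$ and circumradius $R$, and put $\m0$ at height $t$ above $\oo'$. In the chart $\lambda_0=1$, the numbers $-\lambda_1,\dots,-\lambda_d$ are the barycentric coordinates of a point $\y\in\Pi$. As $t\to\infty$, uniformly on compact sets,
\[
\frac{F}{t^2}\ \longrightarrow\sum_{1\le j<k\le d}d_{jk}^2\,\lambda_j\lambda_k=R^2-\|\y-\oo'\|^2 .
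\]
For large $t$, the form $F$ is thus positive at $\oo'$ and negative on the sphere $\|\y-\oo'\|=2R$. So $\Omega$ has a component contained in $\{\lambda_0>0\}$, and $V_1$ lies in another one.
\end{proof}

\section{The localization problem for arbitrary arrays}\label{sec:general}

We now allow any $n\ge d$. The symbols $\w,\q,\bar h,a,b,c,U$ keep referring to the subarray $\m0,\dots,\m d$. To include arrays that do not span the ambient space, we let the source be a point $(\x,\boldsymbol\xi)\in\RR^d\times\RR^{N-d}$, with $N\ge d$. Every non-collinear array can be put in this form.

Given $\bt\in\RR^n$, let $\w$ correspond to its first $d$ entries, and put $t_j=\tau_j+\ip{\w}{\m0}$. We define two vectors $\boldsymbol\ell,\mathbf p\in\RR^{n-d}$ by
\[
\ell_j=t_j-\ip{\w}{\m j},\qquad p_j=\|\m j\|^2-t_j^2-2\ip{\q}{\m j}-\bar h,\qquad j=d+1,\dots,n.
\]

\begin{theorem}\label{th:all}
The fiber of $\bt\in P_n$ consists of the points $(\q-s\w,\boldsymbol\xi)$ such that
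\begin{equation}\label{eq:all}
s>0,\qquad \mathbf p=2s\boldsymbol\ell,\qquad as^2-2bs+c+\|\boldsymbol\xi\|^2=0 .
\end{equation}
If $N=d$, the image of $\bt_n$ is the set of the $\bt\in P_n$ that satisfy one of the following conditions.
\begin{enumerate}
\item $\boldsymbol\ell\neq\mathbf0$, and $\mathbf p=2s\boldsymbol\ell$ for a positive $s$ with $as^2-2bs+c=0$. The source is then unique.
\item $\boldsymbol\ell=\mathbf p=\mathbf0$, and $\w$ is in the image described in Proposition~\ref{pr:image}. The fiber is then that of the subarray.
\end{enumerate}
If $N>d$, the image is given by the same conditions, with $as^2-2bs+c\le0$ in the first one.
\end{theorem}

\begin{proof}
A source solves $\|\x-\m j\|^2+\|\boldsymbol\xi\|^2=(s+t_j)^2$ for all $j$, with $s+t_j\ge0$. As in \eqref{eq:quad}, the equations with $j\le d$ are equivalent to $\x=\q-s\w$ and $\|\x\|^2+\|\boldsymbol\xi\|^2-s^2+\bar h=0$. After substitution, the equation of index $j>d$ becomes $p_j=2s\ell_j$. By Lemma~\ref{lm:sign}, applied in $\RR^N$, the sign conditions amount to $s>0$. This proves \eqref{eq:all}.

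If $\boldsymbol\ell\ne\mathbf0$, then $s$ is determined. If $\boldsymbol\ell=\mathbf0$, we need $\mathbf p=\mathbf0$, and only the equations of the subarray remain. Since $c>0$, the quadratic polynomial is non-positive at some $s>0$ if, and only if, it has a positive root.
\end{proof}

From now on $N=d$. For $\w\in U$ and $\y\in\RR^d$ we put
\begin{align*}
\phi(\w,\y)&=\|\y-\x_-\|-s_--\ip{\w}{\y},\\
G(\w,\y)&=\|\y-\x_-\|^2-(s_-+\ip{\w}{\y})^2=\|\y\|^2-\ip{\w}{\y}^2-2\ip{\q}{\y}-\bar h .
\end{align*}
The last expression is an even quadratic polynomial in $\w$. As a function of $\y$, it is $\|\y\|^2-\ip{\w}{\y}^2$ minus its affine interpolant on the simplex. Theorem~\ref{th:all} identifies the ambiguity set with a subset of $U$:
\begin{equation}\label{eq:Un}
\mathcal U_n\cong\{\w\in U:\ \phi(\w,\m j)=0\ \text{ for } j=d+1,\dots,n\}.
\end{equation}
The zero set of $\phi(\w,\cdot)$ is the hyperboloid sheet of \cite{BK24}, with foci $\x_\pm(\w)$. In the plane, the classification can be completed by an elementary argument.

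\begin{proposition}\label{pr:plane}
Let $d=2$. If $n\ge4$, then $\mathcal U_n$ has at most one point. If $n=3$, it is empty unless the receivers are the vertices of a strictly convex quadrilateral. In that case it consists of one open arc for each pair of opposite sides that are not parallel.
\end{proposition}

\begin{proof}
The points of $\mathcal U_n$ correspond to the hyperbola branches containing all the receivers, the two sources being the foci. Points of a branch are in strictly convex position, and five of them determine it.

For a convex quadrilateral, choose affine coordinates in which the vertices are $(a_1,0)$, $(-a_2,0)$, $(0,b_1)$, $(0,-b_2)$, with $a_i,b_i>0$. Apart from $xy=0$, the conics through them are
\[
\frac{x^2}{a_1a_2}+2\kappa xy+\frac{y^2}{b_1b_2}+\Bigl(\frac1{a_1}-\frac1{a_2}\Bigr)x+\Bigl(\frac1{b_1}-\frac1{b_2}\Bigr)y-1=0 .
\]
The quadratic part is indefinite for $|\kappa|>\kappa_0=(a_1a_2b_1b_2)^{-1/2}$. The vertices lie on one branch exactly when the origin lies in the convex region bounded by a branch. This means that the polynomial is positive at the center of the hyperbola, that is, the determinant of the conic is negative. This determinant is $(\kappa-\kappa_+)(\kappa-\kappa_-)$, where
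\[
2\kappa_+=\frac1{a_1b_2}+\frac1{a_2b_1},\qquad 2\kappa_-=-\frac1{a_1b_1}-\frac1{a_2b_2}
\]
give the two pairs of opposite sides. So $\kappa$ ranges over $(\kappa_-,-\kappa_0)\cup(\kappa_0,\kappa_+)$. Finally $|\kappa_\pm|\ge\kappa_0$, with equality exactly when the corresponding sides are parallel.
\end{proof}

In \cite{CNAS} the ambiguous locus is expected to get thinner as generic receivers are added. The next theorem makes this precise. The emptiness for $k>d$ is due to Boutin and Kemper \cite{BK24}.

\begin{theorem}\label{th:generic}
Let $n=d+k$ with $k\ge1$, and fix the simplex $\m0,\dots,\m d$. For almost all positions of the other receivers, $\mathcal U_n$ is empty or a smooth manifold of dimension $d-k$. In particular it is empty if $k>d$. If $k=d$, it has at most $2^{d-1}$ points.

For every $k\le d$ there is a non-empty open set of arrays with $\mathcal U_n\ne\emptyset$. If $k=d\ge3$, there is a non-empty open set of arrays for which $\mathcal U_n$ has at least $2^{d-1}$ points.
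\end{theorem}

\begin{proof}
At a zero of $\phi$ we have $\y\ne\x_-$, because $\phi(\w,\x_-)=-f(\x_-)>0$. So $\phi$ is smooth there, and $\nabla_\y\phi\neq\mathbf0$ since $\|\w\|>1$. By Sard's theorem, for almost all $(\m{d+1},\dots,\m n)$ the equations in \eqref{eq:Un} have independent differentials in $\w$ at all their solutions. This gives the dimension.

Near a zero of $\phi$, the polynomial $G$ is $\phi$ times a positive function. For $k=d$, the points of $\mathcal U_n$ are therefore non-degenerate common zeros of the $d$ quadrics $G(\cdot,\m j)$. By B\'ezout's theorem there are at most $2^d$ such zeros. They come in pairs $\pm\w$, and at most one member of a pair lies in $U$, because $b$ is odd. This proves the upper bound.

For $d=2$, the existence claim follows because lying on one hyperbola branch is an open condition on five points. Let $d\ge3$. We construct $2d+1$ receivers for which \eqref{eq:Un} has $2^{d-1}$ non-degenerate solutions. This suffices: non-degenerate solutions persist when the array is perturbed, and the differentials remain independent when some of the last $d$ receivers are removed.

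Since $\w$ is invariant under translations of the array, we are free to move the origin. Write $\y=(\zeta,y_3,\y')$ and $\w=(\delta,\eta,w_4,\dots,w_d)$, with $\zeta,\delta\in\CC$ and $\y'\in\RR^{d-3}$. Consider the sheet
\[
H:\quad|\zeta|^2+\|\y'\|^2=y_3^2+2y_3,\qquad y_3\ge0 .
\]
The distances of a point of $H$ from $(0,\pm\sqrt2-1,\mathbf0)$ are $\sqrt2\,y_3+\sqrt2\mp1$. So, for any simplex inscribed in $H$, the vector $\w_0=(0,\sqrt2,0,\dots,0)$ lies in $U$, and $\phi(\w_0,\cdot)$ vanishes on $H$.

Let $\omega=e^{2\pi i/3}$, $\rho=\sqrt3$, and let $\ee_4,\dots,\ee_d$ be the standard basis of $\RR^{d-3}$. Choose $t'>1$ and $\rho''>\rho$, and put $\rho'=\sqrt{t'^2+2t'}$. For $j=0,1,2$ and $l=4,\dots,d$ we take
\[
\begin{array}{ll}
\text{as the simplex:}&\mathbf0,\quad(\rho\omega^j,1,\mathbf0),\quad(0,1,\rho\ee_l);\\[2pt]
\text{as the other receivers:}&(-\rho'\omega^j,t',\mathbf0),\quad(0,1,-\rho''\ee_l).
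\end{array}
\]
The equations $G(\w,\m j)=0$ say that $\|\y\|^2-\ip{\w}{\y}^2$ agrees with an affine function on all these points.

On a triangle $(\nu\omega^j,t,\mathbf0)$ with $\nu$ real and $\nu^2=t^2+2t$, we have $\zeta^2=\nu\bar\zeta$. Hence, on its vertices,
\[
\|\y\|^2-\ip{\w}{\y}^2=t^2\bigl(2-\tfrac12|\delta|^2-\eta^2\bigr)+t\,(2-|\delta|^2)-\Real\bigl[(\tfrac12\nu\delta^2+2\eta t\bar\delta)\zeta\bigr].
\]
The origin and the two triangles therefore impose the conditions
\begin{equation}\label{eq:seven}
\tfrac12|\delta|^2+\eta^2=2,\qquad\delta^2=4\varepsilon\eta\bar\delta,\qquad\text{where }\ \varepsilon=\frac{t'-1}{\rho+\rho'} .
\end{equation}
Averaging $G$ over the first triangle shows that $G=-\rho^2(1-\frac12|\delta|^2)$ at its centroid $(0,1,\mathbf0)$. On the line through this point with direction $\ee_l$, the polynomial $G$ has leading coefficient $1-w_l^2$ and vanishes at $\rho$. It vanishes at $-\rho''$ if, and only if,
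\begin{equation}\label{eq:extra}
w_l^2=1-\frac{\rho}{\rho''}\bigl(1-\tfrac12|\delta|^2\bigr),\qquad l=4,\dots,d.
\end{equation}
The system \eqref{eq:seven}, \eqref{eq:extra} is obtained from the equations $G(\w,\m j)=0$ by invertible linear combinations.

For $\eta>0$, equations \eqref{eq:seven} have four solutions: $\delta=0$ with $\eta=\sqrt2$, and $\delta=4\varepsilon\eta\omega^j$ with $\eta^2(1+8\varepsilon^2)=2$. At each of them the Jacobian determinant $4|\delta|^2-16\varepsilon^2\eta^2$ of $\delta\mapsto\delta^2-4\varepsilon\eta\bar\delta$ is non-zero. So the second equation transversally cuts out a line through the origin, and this line is transversal to the ellipsoid defined by the first equation. The right-hand side of \eqref{eq:extra} is positive, so each $w_l$ has two simple values. Altogether we get $4\cdot2^{d-3}=2^{d-1}$ non-degenerate solutions.

When $t'\to1$ and $\rho''\to\rho$, all these solutions tend to $\w_0$, and the added receivers tend to points of $H$. Close to the limit the solutions lie in the open set $U$, and $G=0$ is equivalent to $\phi=0$. They are thus non-degenerate solutions of \eqref{eq:Un}.
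\end{proof}

\section{Impact assessment}\label{sec:impact}

The table in Theorem~\ref{th:main} can be checked on a four-receiver array without solving any localization problem. For the corner array, with one receiver at the origin and three at equal distances on the axes, the face areas are proportional to $1,1,1,\sqrt3$. Its ambiguous measurements form a single ball.

Next, take an equilateral base and raise the fourth receiver along its axis. Below the height of the regular tetrahedron there is one region. At that height there are four, in agreement with \cite{Coll12}. Above it there are two: a ball attached to the apex, and a solid torus that touches the images of the three base receivers. The picture with one region per receiver, which holds for every triangle in the plane, is thus unstable in space. A generic error in the positions of a regular tetrahedral array leads to one of the first two rows of the table.

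\section{Conclusions and perspectives}\label{sec:end}

We have extended the description of the image and of the fibers in \cite{CNAS} to all non-collinear arrays in all dimensions. For minimal arrays, the ambiguity set is a collar over the complement of a cubic. This gives its topological type for every array in dimensions $2$ and $3$, and the optimal bound on the number of regions in every dimension. In the plane, the classification covers any number of non-collinear receivers.

Two problems remain open. For minimal arrays with $d\ge4$, we have reduced the topology of $U$ to that of the cubic $F$, but we have not listed all the types that occur. For $d\ge3$ and $d+2\le n+1\le2d$ receivers, we have found the equations and the generic dimension of $\mathcal U_n$, but not the largest number of its components. The flow of Subsection~\ref{sub:proofs} need not preserve the additional equations in \eqref{eq:Un}, so the cases of five and six receivers in space call for a different argument.

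\end{document}
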